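# The sharp backflow threshold for dynamic outflow boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the Stokes system with the dynamic outflow conditions of Bothe, Kashiwabara and Köhne has maximal $L^p$–$L^q$ regularity. We treat the half-space with an arbitrary constant convective velocity, and smooth bounded domains with a rough, time-dependent one. For the Navier–Stokes equations with the nonlinear outflow condition, the same threshold separates local well-posedness from generic nonexistence of strong solutions.

## 1. Introduction and results

Let $n\ge2$, $\alpha>0$ and $\mu=1/\mathrm{Re}>0$. Let $\Omega\subset\mathbb R^n$ have boundary $\Gamma$ and outer unit normal $\nu$. For a real vector field $b$ on $\Gamma$, put
$$\mathcal B_b(u,\pi)=\big[\alpha(b\cdot\nabla)u+\mu(\nabla u+\nabla u^{\mathsf T})\nu-\pi\nu\big]_\Gamma .$$
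We study
$$
\begin{aligned}
\partial_tu-\mu\Delta u+\nabla\pi&=f,& \operatorname{div}u&=0&&\text{in }\Omega,\\
\alpha\partial_tu+Q\mathcal B_b(u,\pi)&=h,& (I-Q)u&=0&&\text{on }\Gamma.
\end{aligned}\tag{1.1}
$$
The tangentially, normally and fully dynamic conditions of [1] are
$$\text{(T)}\ \ Q=I-\nu\otimes\nu,\qquad \text{(N)}\ \ Q=\nu\otimes\nu,\qquad \text{(F)}\ \ Q=I.$$

### Previous results

- The main theorem of Bothe, Kashiwabara and Köhne [1] gives maximal $L^p$–$L^p$ regularity in the half-space for $b=V\nu$, where $V$ is constant and $\alpha V>-\mu$. Dynamic tangential data must have fractional time regularity. A right-angled wedge is treated by reflection. Extensions to variable $V$, bounded domains and nonlinear conditions are mentioned without proof.
- For dynamic slip, that is (T) with $b=0$, Bárta, Davis and Kaplický [2] prove maximal $L^p$–$L^2$ regularity in bounded $C^{2,1}$ domains. Pražák and Zelina [3] prove $L^q$ resolvent estimates and analyticity of the semigroup in the half-space. Weak solutions are studied in [4].
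- Denk, Prüss and Zacher [5] give a general theory for parabolic systems without incompressibility. For the heat equation, a dynamic condition of the wrong sign is known to be ill-posed [6].

To my knowledge, no sharp condition on $b$ was known, and neither well-posedness nor ill-posedness had been proved for the nonlinear condition $b=u$.

### Setting

Fix $1<p,q<\infty$ and $0<T<\infty$, and put
$$s=1-\tfrac1q,\qquad \sigma=2-\tfrac1p-\tfrac1q.$$
We consider two situations.

**(H)** $\Omega=\mathbb R^n_+$, and $b\in\mathbb R^n$ is any constant vector.

**(B)** $\Omega$ is a bounded domain with $C^\infty$ boundary. Each component of $\Gamma$ carries (T), (N), (F) or the no-slip condition $Q=0$. Moreover,
$$b\in C([0,T];Z),\qquad Z=W^{1-1/r,r}(\Gamma;\mathbb R^n),\qquad n<r<\infty,\quad r\ge q.$$

Let $E$ be the bundle $\operatorname{ran}Q$, and let $Y_j=W^{s+j,q}(\Gamma;E)$ for $j=0,1$. For a compact interval $J$, set
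$$\mathbb F(J)=W^{1,p}(J;Y_0)\cap L^p(J;Y_1),$$
$$\mathbb E(J)=\{u\in W^{1,p}(J;L^q)\cap L^p(J;W^{2,q}):\ \operatorname{div}u=0,\ \varphi:=u|_\Gamma\in\mathbb F(J)\}.$$
A left subscript $0$ means zero initial values. Pressures lie in $L^p(J;W^{1,q}_{\rm loc}(\overline\Omega))$ and satisfy $\nabla\pi\in L^p(J;L^q)$. If $Q\nu\equiv0$, they are taken modulo functions of $t$.

The space of initial data is
$$\mathbb T=\{(u(0),\varphi(0)):u\in\mathbb E([0,1])\},$$
with the quotient norm. In case (B) it is identified in Section 5.

We say that (1.1) has **maximal regularity** if the following holds on every compact interval $J\subset[0,T]$. For all $f\in L^p(J;L^q)$, $h\in L^p(J;Y_0)$ and $(u_0,\varphi_0)\in\mathbb T$, there is exactly one solution with $u\in\mathbb E(J)$, and
$$\|u\|_{\mathbb E}+\|\nabla\pi\|_{L^p(L^q)}\le C\big(\|f\|_{L^p(L^q)}+\|h\|_{L^p(Y_0)}+\|(u_0,\varphi_0)\|_{\mathbb T}\big).$$

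Define $\theta$ on each component of $\Gamma$ as follows.

| Condition | $\theta$ |
|---|---|
| (T), or (F) with $n\ge3$ | $1$ |
| (F) with $n=2$ | $2$ |
| (N), or no-slip | $\infty$ |

### Results

**Theorem 1.** *In cases (H) and (B), and for all $1<p,q<\infty$, problem (1.1) has maximal regularity if and only if*
$$\alpha\,b\cdot\nu>-\theta\mu\qquad\text{on }[0,T]\times\Gamma.\tag{P}$$

The tangential part of $b$ is unrestricted, and $h$ needs no time regularity. Inhomogeneous divergence and Dirichlet data are handled by subtracting a lifting. In particular, we obtain the optimal form of the main theorem of [1].

**Corollary 2.** *The conclusion of the half-space theorem of [1], with its fully inhomogeneous data, holds for a constant vector $v^{\rm out}=b$ if and only if (P) holds.*

Thus the restriction on $V$ in [1] is unnecessary for (N). For (F) in the plane, twice as much backflow is allowed. In the remaining cases the restriction is sharp.

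Next consider the nonlinear problem
$$
\begin{aligned}
\partial_tu+(u\cdot\nabla)u-\mu\Delta u+\nabla\pi&=f,& \operatorname{div}u&=0&&\text{in }\Omega,\\
\alpha\partial_tu+Q\mathcal B_u(u,\pi)&=h,& (I-Q)u&=0&&\text{on }\Gamma.
\end{aligned}\tag{1.2}
$$
Its boundary nonlinearity is of top order, so the problem is quasilinear.

**Theorem 3.** *Let $\Omega$ and $Q$ be as in (B), and let $\frac1p+\frac nq<2$. Fix $f\in L^p(0,T;L^q)$ and $h\in L^p(0,T;Y_0)$. Define the open set*
$$\mathcal O=\{(u_0,\varphi_0)\in\mathbb T:\ \alpha\varphi_0\cdot\nu>-\theta\mu\text{ on }\Gamma\}.$$

*(a) For each datum in $\mathcal O$ there is $\tau>0$ such that (1.2) has exactly one solution in $\mathbb E([0,\tau])$. The same $\tau$ works for nearby $(f,h,u_0,\varphi_0)$, and the solution depends Lipschitz continuously on them.*

*(b) The data outside $\mathcal O$ for which (1.2) has a solution in $\mathbb E([0,\tau])$ for some $\tau>0$ form a meagre subset of $\mathbb T$.*

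*(c) If no component carries (F), then $\mathcal O=\mathbb T$. Otherwise $\mathbb T\setminus\mathcal O$ is the closure of a nonempty open set. In both cases, $\mathcal O$ is exactly the interior of the set of locally solvable data.*

For example, impose (F) everywhere and let $f=h=0$. Every constant vector $c$ is a steady flow. If $\alpha|c|\ge\theta\mu$, there are arbitrarily small perturbations of $c$ in $\mathbb T$ that admit no solution in $\mathbb E$ on any time interval.

We work on finite time intervals and smooth boundaries. We do not address edges, or the $C^{2,1}$ boundaries allowed in [2].

The proofs reduce the system, up to lower-order terms, to a first-order evolution equation on $\Gamma$. Decoupling into a Dirichlet problem and a Dirichlet-to-Neumann operator is a known idea for scalar equations; see [7] and its references. The splitting of velocity and pressure in Section 5 is in the spirit of Raymond [8] and of the added-mass operator in fluid–structure interaction.

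## 2. Tools

We complexify the spaces in linear arguments when convenient.

**The Stokes operator.** In both geometries, the Helmholtz projection $\mathbb P:L^q\to L^q_\sigma$ is bounded. The no-slip Stokes operator $A=-\mu\mathbb P\Delta$, with $D(A)=W^{2,q}\cap W^{1,q}_0\cap L^q_\sigma$, has maximal $L^p$ regularity on bounded intervals [9].

**Abstract maximal regularity.** Let $X_1\hookrightarrow X_0$ be densely embedded reflexive spaces, and put $\mathbb W(J)=W^{1,p}(J;X_0)\cap L^p(J;X_1)$. Its trace space is $X_\gamma=(X_0,X_1)_{1-1/p,p}$, and $\mathbb W(J)\hookrightarrow C(J;X_\gamma)$.

We say that $L\in\mathcal L(X_1,X_0)$ *has MR* if $\partial_t+L:{}_0\mathbb W(J)\to L^p(J;X_0)$ is invertible for every compact $J$. It suffices to check short intervals. The norm of the inverse stays bounded as $J$ shrinks. We use the following standard facts.

- **(M1)** MR is stable under perturbations that are small in $\mathcal L(X_1,X_0)$.
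- **(M2)** A compact $K:X_1\to X_0$ satisfies $\|Kx\|_{X_0}\le\varepsilon\|x\|_{X_1}+C_\varepsilon\|x\|_{X_0}$ for every $\varepsilon>0$, uniformly over norm-compact families of such $K$. Hence MR is stable under compact perturbations.
- **(M3)** If $L\in C(J;\mathcal L(X_1,X_0))$ and each $L(t)$ has MR, then $U\mapsto(U'+LU,\,U(\min J))$ is an isomorphism from $\mathbb W(J)$ onto $L^p(J;X_0)\times X_\gamma$ [12].
- **(M4)** If $-L$ generates an analytic semigroup on $X$, then the part of $L$ in $(X,D(L))_{s,q}$ has maximal $L^q$ regularity [13]. It therefore has maximal $L^p$ regularity for every $1<p<\infty$ [14].

We also use the classical pseudodifferential calculus on closed manifolds and its $L^q$ bounds [15].

**Lemma 4.** *Let $S$ be a classical first-order pseudodifferential operator on $E$ in case (B). In case (H), let $S$ be a Fourier multiplier whose symbol is smooth off $0$ and homogeneous of degree one. Suppose all eigenvalues of the principal symbol $a$ have positive real part for $\xi\ne0$. Then $S\in\mathcal L(Y_1,Y_0)$ has MR.*

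*Proof.* Homogeneity and compactness give $|(\lambda+a)^{-1}|\le C(|\lambda|+|\xi|)^{-1}$ for $\operatorname{Re}\lambda\ge0$. In case (H), Mikhlin's theorem shows that $-S$ generates an analytic semigroup on $L^q$ with domain $W^{1,q}$.

In case (B), cut off $a$ near $\xi=0$ and put $r_\lambda=(\lambda+a)^{-1}$ for $\operatorname{Re}\lambda\ge0$, $|\lambda|\ge1$. Then $r_\lambda$ is bounded in $S^{-1}_{1,0}$ and $\lambda r_\lambda$ is bounded in $S^0_{1,0}$. Use a quantization with $\operatorname{Op}(I)=I$. By the composition theorem,
$$(\lambda+S)\operatorname{Op}(r_\lambda)-I\quad\text{and}\quad \operatorname{Op}(r_\lambda)(\lambda+S)-I$$
are $O(|\lambda|^{-1})$ as operators of order zero. A Neumann series gives the same generation result.

Finally, $(L^q,W^{1,q})_{s,q}=Y_0$, and by ellipticity the part of $S$ in $Y_0$ has domain $Y_1$. Apply (M4). ∎

## 3. The boundary symbol

Let $\Omega=\{(x',y):y>0\}$, so that $\nu=-e_n$. For a tangential frequency $\xi\neq0$ and $\operatorname{Re}\lambda>0$, put
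$$\rho=|\xi|,\qquad \omega=\sqrt{\rho^2+\lambda/\mu},\qquad \beta=\alpha b\cdot\nu .$$
Write $\varphi=\varphi^\perp+\ell\,\xi/\rho+m\nu$ with $\varphi^\perp$ orthogonal to $\xi$ and $\nu$, and use $(\varphi^\perp,\ell,m)$ as coordinates. The first coordinate is absent when $n=2$.

The decaying solution of the Fourier–Laplace transformed homogeneous Stokes system with boundary value $\varphi$ is
$$
\begin{gathered}
u^\perp=e^{-\omega y}\varphi^\perp,\qquad u\cdot\nu=c_1e^{-\rho y}+(m-c_1)e^{-\omega y},\qquad u\cdot\frac\xi\rho=-\frac i\rho\,\partial_y(u\cdot\nu),\\
\pi=-\frac\lambda\rho c_1e^{-\rho y},\qquad c_1=\frac{\omega m+i\rho\ell}{\omega-\rho}.
\end{gathered}\tag{3.1}
$$
At $y=0$ this gives
$$\partial_\nu u=\big(\omega\varphi^\perp,\ (\omega+\rho)\ell-i\omega m,\ -i\rho\ell\big),\qquad -\pi=\frac\lambda\rho m+\mu(\omega+\rho)(m+i\ell).\tag{3.2}$$
Insert these into
$$\mathcal B_b=i\alpha(b\cdot\xi)\varphi+(\mu+\beta)\partial_\nu u+\mu(im\xi-i\rho\ell\nu)-\pi\nu.$$
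The result is the exact identity
$$\alpha\lambda\varphi+\mathcal B_b=\lambda M\varphi+\tilde a_b\varphi+(\omega-\rho)R\varphi,\tag{3.3}$$
where $M=\alpha I+\rho^{-1}\nu\otimes\nu$ and
$$\tilde a_b=i\alpha(b\cdot\xi)I+\rho\left[(\mu+\beta)I_{n-2}\oplus\begin{pmatrix}2(\mu+\beta)&-i\beta\\-i\beta&2\mu\end{pmatrix}\right],$$
$$R=(\mu+\beta)I_{n-2}\oplus\begin{pmatrix}\mu+\beta&-i(\mu+\beta)\\ i\mu&\mu\end{pmatrix}.$$
In Cartesian coordinates, $\tilde a_b$ and $R$ are smooth off $\xi=0$ and homogeneous of degrees $1$ and $0$.

Put $a_b=Q\tilde a_b|_E$. On a curved boundary, the same formula defines $a_b(x,\xi)$.

The $2\times2$ block of $\tilde a_b$ has trace $2(2\mu+\beta)$ and determinant $(2\mu+\beta)^2$. Hence the eigenvalues of $\rho^{-1}(a_b-i\alpha b\cdot\xi)$ are:

- for (T): $2(\mu+\beta)$, and also $\mu+\beta$ if $n\ge3$;
- for (N): $2\mu$;
- for (F): $2\mu+\beta$, and also $\mu+\beta$ if $n\ge3$.

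**Thus (P) holds exactly when all eigenvalues of $a_b$ have positive real part.**

For (T) and (F) there is, locally in $(x,\xi)$, a smooth nonzero vector $e(x,\xi)$, independent of $b$, such that
$$a_be=\big[i\alpha b\cdot\xi+c_0\rho(\theta\mu+\beta)\big]e,\qquad c_0\in\{1,2\}.\tag{3.4}$$
If $n\ge3$, take a unit tangent vector orthogonal to $\xi$. If $n=2$, take $\xi/\rho$ for (T) and $\xi/\rho-i\nu$ for (F).

## 4. The half-space

By translation in time it suffices to treat $J=[0,T]$. We write $M$, $a_b$, $R$ and $\rho$ also for the corresponding Fourier multipliers.

### Step 1. The remainder in (3.3) is of lower order

Extend $\psi\in{}_0W^{1,p}(J;Y_0)$ by zero to $t<0$, and define
$$\mathcal R\psi(t)=c_\mu\int_0^\infty e^{\mu t'\Delta'}\big(\psi(t)-\psi(t-t')\big)\,t'^{-3/2}\,dt'.$$
Here $\Delta'$ is the tangential Laplacian, and $c_\mu$ is fixed by
$$c_\mu\int_0^\infty(1-e^{-zt})t^{-3/2}\,dt=\sqrt{z/\mu}.$$
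Taking $z=\lambda+\mu\rho^2$ and $z=\mu\rho^2$ shows that $\mathcal R$ has symbol $\omega-\rho$.

The heat semigroup is contractive on $Y_0$. In the norm of $L^p(J;Y_0)$ we have $\|\psi-\psi(\cdot-t')\|\le\min(2\|\psi\|,t'\|\psi'\|)$. Therefore
$$\|\mathcal R\psi\|\le C\|\psi\|^{1/2}\|\psi'\|^{1/2}\le C|J|^{1/2}\|\psi'\|.\tag{4.1}$$

### Step 2. The boundary equation

Assume (P). On ${}_0\mathbb F$ define
$$\mathcal T\psi=\psi'+a_bM^{-1}\psi+\mathcal R\,QRM^{-1}\psi .$$
The multiplier
$$M^{-1}=\alpha^{-1}\big(I-(1+\alpha\rho)^{-1}\nu\otimes\nu\big)$$
commutes with $Q$. By Mikhlin's theorem, $M^{-1}$, $R$ and $a_bM^{-1}-\alpha^{-1}a_b$ are bounded on $W^{s,q}$ and $W^{s+1,q}$.

By Lemma 4, $\alpha^{-1}a_b$ has MR. By (4.1) and a Neumann series, $\mathcal T:{}_0\mathbb F\to L^p(Y_0)$ is invertible on sufficiently short intervals.

The operator $\mathcal T$ is causal and commutes with forward time translations. Solve on a first short interval and extend the solution within ${}_0\mathbb F$. The residual vanishes on that interval, so we can repeat the argument on the next one. Injectivity follows interval by interval in the same way. Thus $\mathcal T$ is invertible on $J$.

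### Step 3. Extension to the interior

This step does not use (P). We carry it out for arbitrary $\mathbb R^n$-valued $\psi$ with the regularity of ${}_0\mathbb F$. Put $\varphi=M^{-1}\psi=(\varphi_{\rm tan},\varphi_n)$.

Use a common right inverse of the Cauchy trace on $W^{2,q}(\Omega)$ and $W^{3,q}(\Omega)$ to choose an $\mathbb R^{n-1}$-valued $\Psi$ with
$$\widehat{\Psi|_\Gamma}=-\frac{i\xi}{\rho(1+\alpha\rho)}\hat\psi_n,\qquad \partial_y\Psi|_\Gamma=-\varphi_{\rm tan}.$$
The field $(-\partial_y\Psi,\operatorname{div}'\Psi)$ is solenoidal, has trace $\varphi$, and lies in ${}_0W^{1,p}(W^{1,q})\cap L^p(W^{2,q})$.

Correct this field by a no-slip Stokes solution. We obtain a solution $(u[\psi],\pi[\psi])$ of the homogeneous Stokes system with trace $\varphi$ and zero initial value. The norms of $u[\psi]$ and $\nabla\pi[\psi]$ are bounded by $C\|\psi\|_{\mathbb F}$.

Suppose first that $\psi$ is a finite sum of products $\eta(t)g(x')$, with $\eta\in C_c^\infty(0,\infty)$ and $\hat g\in C_c^\infty(\mathbb R^{n-1}\setminus\{0\})$. Such sums are dense. By uniqueness for the Dirichlet problem, the solution is the inverse transform of (3.1). We normalize the pressure accordingly.

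In (3.2) we have $m/\rho=(1+\alpha\rho)^{-1}\hat\psi\cdot\nu$. Hence (4.1) gives
$$\|\pi[\psi]|_\Gamma\|_{L^p(W^{s,q})}\le C\|\psi\|_{\mathbb F}.$$
By density, the normalization and this bound extend to all $\psi$. For $E$-valued $\psi$, identity (3.3) extends to
$$\alpha\varphi'+Q\mathcal B_b(u[\psi],\pi[\psi])=\mathcal T\psi.\tag{4.2}$$

### Step 4. Existence under (P)

Subtracting an element of $\mathbb E$ reduces to zero initial data. If $f=0$, take $\psi=\mathcal T^{-1}h$ in (4.2).

To remove $f$, we need a Stokes solution in ${}_0\mathbb E$ with force $f$ and with $Q\mathcal B_b\in L^p(Y_0)$. For (T), the no-slip solution $(u_1,\pi_1)$ will do.

For (N) and (F), the low frequencies of the pressure must be corrected. Let $\pi_2$ be the harmonic function with the same trace as $\pi_1$ and with $\|\nabla\pi_2\|_{L^q}\le C\|\nabla\pi_1\|_{L^q}$. Let $\pi_3$ be its tangential convolution with a fixed $C_c^\infty$ function of integral one. Then
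$$\pi_2-\pi_3\in L^p(W^{1,q}),\qquad \nabla\pi_3\in L^p(W^{2,q}).$$
For the second assertion, use $\partial_y^2\pi_3=-\Delta'\pi_3$.

Put $u_3=\int_0^t\nabla\pi_3$. The pair $(u_1+u_3,\pi_1-\pi_3)$ solves the Stokes system with force $f$, and its pressure trace lies in $L^p(W^{s,q})$. Subtract the pair from Step 3 with $\psi=\alpha(I-\nu\otimes\nu)u_3|_\Gamma$. This removes the tangential trace and gives the required solution. All these operations are bounded, so the estimate follows.

### Step 5. Uniqueness under (P)

Let $(u,\pi)$ have zero data. Convolve it tangentially with $g$, where $\hat g\in C_c^\infty(\mathbb R^{n-1}\setminus\{0\})$. Since $g$ is a divergence of Schwartz functions, $g*\pi\in L^p(W^{1,q})$. Also $\psi=M(g*u|_\Gamma)\in{}_0\mathbb F$.

Uniqueness for the Dirichlet problem gives $g*u=u[\psi]$. The two pressures differ by a function of $t$, which vanishes because both traces lie in $L^q(\Gamma)$. Hence $\mathcal T\psi=0$, so $g*u=0$. As $g$ was arbitrary, $u=0$. The equations then determine $\pi$.

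### Step 6. Necessity

Suppose (P) fails, possibly with equality. Let $\hat g_k(\xi)=\chi(\xi/k)e(\xi/|\xi|)$. Here $e$ comes from (3.4), and $\chi\neq0$ is smooth and supported in a small ball inside $\{1<|\xi|<2\}$. Then
$$\phi_k(t):=e^{-ta_b/\alpha}g_k=e^{ct\rho}g_k(\cdot-tb_{\rm tan})\qquad\text{with }c\ge0 .$$
The Poisson semigroup is contractive, so $\|\phi_k(t)\|_{Y_0}$ is nondecreasing.

Let $d_k=\|\phi_k\|_{L^p(J;Y_0)}$ and $\varphi_k=\eta\phi_k$, where $\eta$ is smooth, vanishes near $0$ and equals $1$ on $[T/2,T]$. Monotonicity and frequency localization give
$$\|\varphi_k\|_{L^p(Y_1)}\ge C^{-1}kd_k,\qquad \|\partial_t^j\varphi_k\|_{L^p(Y_0)}\le C_jk^jd_k.$$
By (4.2), $u[M\varphi_k]$ solves (1.1) with zero force, zero initial data and boundary datum
$$h_k=\alpha\eta'\phi_k+\rho^{-1}(\nu\otimes\nu)\varphi_k'+\mathcal RQR\varphi_k.$$
By (4.1),
$$\|\partial_t^jh_k\|_{L^p(Y_0)}\le Ck^{j+1/2}d_k\qquad(j=0,1).\tag{4.3}$$
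Maximal regularity would give $k\le Ck^{1/2}$ for all large $k$, which is impossible. This proves Theorem 1 in case (H). ∎

**Proof of Corollary 2.** Here $p=q$, and the initial value of the dynamic boundary component is part of the data.

Assume (P), and let $(u^*,\pi^*)$ be the solution given by [1] for $V=0$. Add the solution of (1.1) with zero force, zero initial data and $h=-\alpha Q(b\cdot\nabla)u^*$. The sum solves the problem with $v^{\rm out}=b$. It is unique by Theorem 1.

The standard trace theorem gives $\nabla u|_\Gamma\in W^{s/2,p}(J;L^p(\Gamma))\cap L^p(J;W^{s,p}(\Gamma))$. The additional regularity of the tangential velocity and of the pressure trace asserted in [1] can therefore be read off from the boundary condition.

Conversely, suppose (P) fails. Interpolating (4.3) and using frequency localization gives
$$\|h_k\|_{W^{s/2,p}(J;L^p)}\le Ck^{(1-s)/2}d_k.$$
So Step 6 also contradicts continuous dependence in the norms of [1]. ∎

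## 5. Bounded domains: sufficiency

We have $Z\hookrightarrow C(\Gamma)$. Elements of $Z$ act as multipliers on $W^{s,q}(\Gamma)$, as one sees by taking traces in $W^{1,r}(\Omega)\cdot W^{1,q}(\Omega)\subset W^{1,q}(\Omega)$.

### 5.1. An evolution equation

Let $\mathring Y_j=\{\varphi\in Y_j:\int_\Gamma\varphi\cdot\nu=0\}$. Let $\Pi$ be the $L^2$-orthogonal projection onto this subspace. Its kernel is spanned by $Q\nu$.

For $\varphi$ of zero flux, let $(\mathcal D\varphi,\mathcal P\varphi)$ solve the homogeneous stationary Stokes system with boundary value $\varphi$ and mean-zero pressure. By [10, Chapter IV], the maps
$$\mathcal D:\mathring Y_j\to W^{1+j,q}(\Omega),\qquad \mathcal P:\mathring Y_1\to W^{1,q}(\Omega)$$
are bounded. In particular, $\mathcal D:\mathring Y_0\to L^q$ is compact.

Write the Helmholtz decomposition as $f=\mathbb Pf+\nabla Gf$, with $Gf\in W^{1,q}$ of mean zero. Put
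$$X_0=L^q_\sigma\times\mathring Y_0,\qquad X_1=D(A)\times\mathring Y_1.$$
The map $u\mapsto U=(v,\varphi)$, with $\varphi=u|_\Gamma$ and $v=u-\mathcal D\varphi$, is an isomorphism $\mathbb E(J)\to\mathbb W(J)$. It identifies $\mathbb T$ with
$$X_\gamma=(L^q_\sigma,D(A))_{1-1/p,p}\times\Pi B^\sigma_{q,p}(\Gamma;E).$$
For instance, if $\frac2p+\frac1q<2$, then by [11] $\mathbb T$ consists of the solenoidal $u_0\in B^{2-2/p}_{q,p}(\Omega)$ whose trace $\varphi_0$ lies in $B^\sigma_{q,p}(\Gamma;E)$.

The momentum equation is equivalent to
$$v'+\mathbb P\mathcal D\varphi'+Av=\mathbb Pf,\qquad \pi=\mathcal P\varphi+G(f+\mu\Delta v-\mathcal D\varphi')+c(t).$$
Insert this pressure into the boundary condition. The component along $Q\nu$ only determines $c\in L^p(J)$. Applying $\Pi$, we find that (1.1) is equivalent to
$$\begin{pmatrix}I&\mathbb P\mathcal D\\0&\alpha+K\end{pmatrix}U'+\begin{pmatrix}A&0\\C_b&\Lambda_b\end{pmatrix}U=\begin{pmatrix}\mathbb Pf\\ \Pi(h+(Gf)Q\nu)\end{pmatrix},\tag{5.1}$$
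where
$$K\varphi=\Pi\big((G\mathcal D\varphi)Q\nu\big),\qquad C_bv=\Pi Q\mathcal B_b(v,\mu G\Delta v),\qquad \Lambda_b\varphi=\Pi Q\mathcal B_b(\mathcal D\varphi,\mathcal P\varphi).$$

Both $K$ and $\mathbb P\mathcal D$ are compact on $\mathring Y_0$. The function $G\mathcal D\varphi$ is harmonic with Neumann datum $\varphi\cdot\nu$, so $K$ gains one derivative. Elements of $\ker(\alpha+K)$ are therefore smooth. For smooth $\varphi$ of zero flux,
$$\int_\Gamma K\varphi\cdot\bar\varphi=\int_\Omega\nabla G\mathcal D\varphi\cdot\overline{\mathcal D\varphi}=\|\nabla G\mathcal D\varphi\|_{L^2}^2\ge0 .$$
By the Fredholm alternative, $\alpha+K$ is invertible.

The first matrix in (5.1) is thus invertible on $X_0$, and its inverse is $\operatorname{diag}(I,\alpha^{-1})$ plus a compact operator. So (5.1) becomes
$$U'+\mathcal A_{b(t)}U=\mathcal J(f,h),\qquad \mathcal A_b=\begin{pmatrix}A&0\\\alpha^{-1}C_b&\alpha^{-1}\Lambda_b\end{pmatrix}+\mathcal K_b.\tag{5.2}$$
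Here $\mathcal J:L^q\times Y_0\to X_0$ is bounded and independent of $b$, and $\mathcal K_b:X_1\to X_0$ is compact. Both summands of $\mathcal A_b$ are continuous affine functions of $b\in Z$.

### 5.2. The operator on the boundary

**Lemma 5.** *There are classical first-order pseudodifferential operators $S^0,\dots,S^n$ on $E$ such that $S_b=S^0+\sum_jb_jS^j$ has principal symbol $a_b$, and $S_b-\Lambda_b\Pi:Y_1\to Y_0$ is compact for every $b\in Z$.*

*Proof.* Let $\mathsf N$ be the Dirichlet-to-Neumann map of the scalar Laplacian. It is classical of order one, with principal symbol $\rho$ [15, Chapter 7]. The vector-valued commutator $[x,\mathsf N]$ has order zero and principal symbol $i\xi/\rho$. Consequently, $\nu\cdot[x,\mathsf N]$ has order $-1$.

Let $u=\mathcal D\varphi$, $\pi=\mathcal P\varphi$ and $\pi_0=\pi|_\Gamma$. As in the Papkovich–Neuber representation, both $\pi$ and $u-x\pi/(2\mu)$ are harmonic. Hence
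$$\partial_\nu u=\mathsf N\varphi+\frac1{2\mu}\big(\nu+[x,\mathsf N]\big)\pi_0.$$
On $\Gamma$ we have $0=\operatorname{div}u=\operatorname{div}_\Gamma\varphi+\nu\cdot\partial_\nu u$. This gives
$$\pi_0=-2\mu(\operatorname{div}_\Gamma\varphi+\nu\cdot\mathsf N\varphi)-\nu\cdot[x,\mathsf N]\pi_0 .$$
The last term defines a compact map $\mathring Y_1\to W^{s,q}(\Gamma)$.

Up to compact maps, $\varphi\mapsto\pi_0$ and $\varphi\mapsto\partial_\nu u$ are therefore first-order pseudodifferential operators. Their principal symbols are
$$-2\mu\rho(m+i\ell)\qquad\text{and}\qquad\rho\,(\varphi^\perp,\ 2\ell-im,\ -i\ell).$$
These are the expressions (3.2) at $\lambda=0$, $\omega=\rho$. Substituting them into $Q\mathcal B_b$ defines $S_b$ and gives the symbol $a_b$. Finally, $I-\Pi$ has finite rank. ∎

**Lemma 6.** *If $b\in Z$ satisfies (P), then $\alpha^{-1}S_b$ has MR.*

*Proof.* For smooth $b$ this follows from Lemma 4 and Section 3.

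For general $b$, fix $x_0\in\Gamma$. By uniform approximation, choose a smooth field $c$ satisfying (P) with $c(x_0)=b(x_0)$. Extend $b-c$ to $w\in W^{1,r}(\mathbb R^n)$. Let $\zeta_\delta$ be a standard cutoff, equal to one on $B_\delta(x_0)$ and supported in $B_{2\delta}(x_0)$. Since $w(x_0)=0$, Morrey's inequality gives
$$\|\zeta_\delta(b-c)\|_Z\le C\|\nabla w\|_{L^r(B_{2\delta}(x_0))}\to0\qquad(\delta\to0).$$
By (M1), the conclusion holds for the field $c+\zeta_\delta(b-c)$ when $\delta$ is small. This field equals $b$ near $x_0$.

By compactness of $\Gamma$, there are finitely many such fields $b^i$ and smooth functions $\chi_i$ with $\sum\chi_i^2=1$ and $b^i=b$ on $\operatorname{supp}\chi_i$. Then $\chi_iS_b=\chi_iS_{b^i}$. The commutators $[S_b,\chi_i]$ and $[S_{b^i},\chi_i]$ are bounded on $Y_0$, because each $[S^j,\chi_i]$ has order zero.

On $[0,\tau]$ we have $\|\varphi\|_{L^p(Y_0)}\le\tau\|\varphi\|_{\mathbb F}$ for $\varphi\in{}_0\mathbb F$. It follows that
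$$\sum_i\chi_i(\alpha\partial_t+S_{b^i})^{-1}\chi_i$$
is a left and right inverse of $\alpha\partial_t+S_b$ up to errors of norm $O(\tau)$. For small $\tau$, a Neumann series finishes the proof. ∎

Now assume (P). Lemmas 5 and 6 and (M2) show that $\alpha^{-1}\Lambda_{b(t)}\Pi$ has MR for each $t$. This operator commutes with $\Pi$, so its restriction $\alpha^{-1}\Lambda_{b(t)}$ has MR on $\mathring Y_0$.

The triangular matrix in (5.2) then has MR, as one sees by solving its rows in order. By (M2), so does $\mathcal A_{b(t)}$. Now (M3) proves sufficiency in case (B). ∎

## 6. Bounded domains: necessity

The next lemma serves both the linear and the nonlinear problem.

**Lemma 7.** *Let $b_0\in Z$ satisfy $\alpha b_0\cdot\nu<-\theta\mu$ somewhere. There is a real sequence $\Xi_k\rightharpoonup0$ in $X_\gamma$ with the following property. Let $\varepsilon>0$, $J=[0,\tau]$, and $b\in C(J;Z)$ with $b(0)=b_0$. Then along no subsequence can there be $W_k\rightharpoonup0$ in $\mathbb W(J)$ with*
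$$W_k(0)=\varepsilon\Xi_k,\qquad W_k'+\mathcal A_{b(t)}W_k\to0\quad\text{in }L^p(J;X_0).$$

*Proof.* Choose a small coordinate patch $O\subset\Gamma$ on whose closure the strict inequality holds. Let $\Phi$ be its first coordinate, and put $\xi(x)=\nabla_\Gamma\Phi(x)$. Let $z_0\ne0$ be a $C_c^\infty(O)$ multiple of the vector $e(x,\xi(x))$ from (3.4). Set
$$g_k=2k^{-\sigma}\operatorname{Re}(e^{ik\Phi}z_0),\qquad \Xi_k=(0,\Pi g_k).$$
Note that $s<\sigma<2$. Interpolation between $L^q$ and $W^{2,q}$ shows that $g_k$ is bounded in $B^\sigma_{q,p}$. It tends to zero in $L^q$, so $\Xi_k\rightharpoonup0$. Integration by parts gives $\Pi g_k-g_k=O(k^{-j})$ in $C^\infty$ for every $j$.

Suppose that $W_k=(w_k,\psi_k)$ has the stated properties.

*Step 1: reduction to the boundary.* By the Aubin–Lions lemma, $W_k\to0$ in $L^p(X_0)$. The inequality in (M2) then gives $\mathcal K_{b(t)}W_k\to0$ in $L^p(X_0)$.

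The first row of (5.2) now yields $w_k'+Aw_k\to0$. Since $w_k(0)=0$, we get $w_k\to0$ in $L^p(D(A))$. The second row, Lemma 5 and (M2) then give
$$r_k:=\alpha\psi_k'+S_{b(t)}\psi_k\to0\quad\text{in }L^p(J;Y_0).\tag{6.1}$$
The sequence $\psi_k$ is bounded in $\mathbb F(J)$, and hence in $C(J;B^\sigma_{q,p})$.

*Step 2: oscillating test functions.* Let $\chi\in C_c^\infty(O;E\otimes\mathbb C)$, and let $\langle\cdot,\cdot\rangle$ be the $L^2(\Gamma)$ pairing. We claim that, for $0<\kappa<2$,
$$|\langle w,e^{ik\Phi}\chi\rangle|\le Ck^{-\kappa}\big(\|\chi\|_{L^{q'}}+C_\chi k^{-1}\big)\|w\|_{B^\kappa_{q,\infty}},\tag{6.2}$$
where $C$ is independent of $\chi$.

The analogous bound for $L^q$ and $\kappa=0$ is Hölder's inequality. For $W^{2,q}$ and $\kappa=2$, integrate by parts twice in the coordinate $\Phi$. Each term in which at most one derivative falls on $w$ can be integrated by parts once more. Real interpolation gives (6.2).

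Take $\kappa=s$ and use $\sigma-1-s+1/p=0$. For fixed $L$ and large $k$, we obtain
$$\big\|k^{\sigma-1}\langle w(\cdot/k),e^{ik\Phi}\chi\rangle\big\|_{L^p(0,L)}\le C_\chi\|w\|_{L^p(0,L/k;Y_0)}.\tag{6.3}$$

*Step 3: a bounded limit profile.* For $0\le t\le k\tau$, define
$$y_k^\chi(t)=k^\sigma\langle\psi_k(t/k),e^{ik\Phi}\chi\rangle.$$
By (6.2) with $\kappa=\sigma$,
$$\limsup_k\,\sup_t|y_k^\chi(t)|\le C\|\chi\|_{L^{q'}}.$$
By (6.3), $(y_k^\chi)'$ is bounded in $L^p(0,L)$ for each $L$.

Apply Arzelà–Ascoli and a diagonal argument over a countable $L^{q'}$-dense family of test functions. We obtain a subsequence and a weakly continuous function $z:[0,\infty)\to L^q(O)$ such that
$$y_k^\chi\to\langle z,\chi\rangle\ \text{ locally uniformly},\qquad \sup_{t\ge0}\|z(t)\|_{L^q}<\infty.\tag{6.4}$$
The bound on the limit superior extends the convergence to every test function $\chi$. By the Riemann–Lebesgue lemma, $z(0)=\varepsilon z_0$.

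*Step 4: the equation for the profile.* Let $c$ be a smooth vector field. The standard expansion of a pseudodifferential operator on oscillating functions gives, uniformly on $\Gamma$,
$$S_c^*(e^{ik\Phi}\chi)=e^{ik\Phi}\big(k\,a_c^*\chi+\chi_1\big)+O(k^{-1}).$$
Here $\chi_1\in C_c^\infty(O)$, and symbols are evaluated at $(x,\xi(x))$. Since $\sigma<2$,
$$k^{\sigma-1}\langle S_c\psi_k(t/k),e^{ik\Phi}\chi\rangle=y_k^{a_c^*\chi}(t)+o(1)$$
uniformly in $t$.

Now test (6.1), and apply (6.3) to $r_k$ and to $(S_{b(\cdot)}-S_c)\psi_k$. Letting $k\to\infty$ gives
$$\Big|\alpha\langle z(L)-z(0),\chi\rangle+\int_0^L\langle a_cz,\chi\rangle\,dt\Big|\le C_{\chi,L}\|b_0-c\|_Z,$$
with a constant independent of $c$. Let $c\to b_0$ in $Z$. Then $\alpha z'+a_{b_0}z=0$.

Multiplication by $a_{b_0}(x,\xi(x))$ is bounded on $L^q(O)$, so $z(t)=\varepsilon e^{-ta_{b_0}/\alpha}z_0$. By (3.4) and the choice of $O$, this grows exponentially. That contradicts (6.4). ∎

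**End of the proof of Theorem 1.** Suppose that (1.1) has maximal regularity in case (B), but (P) fails.

Extension by zero shows that the constants for zero initial data on the intervals $[t_0,T]$ are bounded uniformly in $t_0$. By a Neumann series, for small $\delta>0$ the problem with $\tilde b=b-\delta\nu$ is well-posed on all these intervals.

By continuity, there is $t_0<T$ such that $\alpha\tilde b(t_0)\cdot\nu<-\theta\mu$ somewhere. Take $\Xi_k$ from Lemma 7 for $b_0=\tilde b(t_0)$. The solutions of $W'+\mathcal A_{\tilde b(t)}W=0$, $W(t_0)=\Xi_k$, converge weakly to zero, because the solution operator is bounded and linear. This contradicts Lemma 7. ∎

## 7. The nonlinear problem

Assume $\frac1p+\frac nq<2$. If $q>n$, take $r=q$. Otherwise take $r>n$ close to $n$. In both cases
$$\sigma-\frac{n-1}q=2-\frac1p-\frac nq>1-\frac nr,$$
so $B^\sigma_{q,p}(\Gamma)$ embeds compactly in $Z$. In particular, $\mathcal O$ is well defined and open.

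Since $\frac nq<3-\frac2p$, we can choose $1<\kappa<2-\frac1p$ with $2\kappa-1>\frac nq$. Put $\mathbb V=L^{2p}(J;H^{\kappa,q}(\Omega))$. Sobolev's and Hölder's inequalities give
$$\|(u\cdot\nabla)w\|_{L^p(L^q)}\le C\|u\|_{\mathbb V}\|w\|_{\mathbb V}.\tag{7.1}$$

We also have
$$u\mapsto(u,\varphi)\ \text{ is compact from }\mathbb E(J)\text{ to }\mathbb V\times C(J;Z).\tag{7.2}$$
Indeed, the trace embeddings and Arzelà–Ascoli give compactness of $\varphi$ in $C(J;Z)$. They also give compactness of $u$ in $C(J;H^{2\kappa-2,q})$, because $2\kappa-2<2-2/p$. Now use
$$\|u\|_{H^{\kappa,q}}^2\le C\|u\|_{H^{2\kappa-2,q}}\|u\|_{W^{2,q}}.$$
On ${}_0\mathbb E(J)$, the norm of the map (7.2) stays bounded as $J$ shrinks.

By (5.2), problem (1.2) is equivalent to
$$U'+\mathcal A_{\varphi(t)}U=\mathcal J\big(f-(u\cdot\nabla)u,\,h\big),\qquad U(0)=U_0,\tag{7.3}$$
where $U=(v,\varphi)$ and $u=v+\mathcal D\varphi$.

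**Proof of Theorem 3(a).** By Section 5, $\mathcal A_{\varphi_0}$ has MR. Let $U^*$ solve
$$(U^*)'+\mathcal A_{\varphi_0}U^*=\mathcal J(f,h),\qquad U^*(0)=U_0.$$
Then (7.3) is the fixed point equation
$$U=U^*+(\partial_t+\mathcal A_{\varphi_0})^{-1}\mathcal H(U),\qquad \mathcal H(U)=(\mathcal A_{\varphi_0}-\mathcal A_\varphi)U-\mathcal J((u\cdot\nabla)u,0).$$
With norms taken on $[0,\tau]$, put
$$\epsilon(\tau)=\|U^*\|_{L^p(X_1)}+\|u^*\|_{\mathbb V}+\|\varphi^*-\varphi_0\|_{C([0,\tau];Z)}.$$
This tends to zero as $\tau\to0$.

Consider the set of $U$ with $U-U^*\in{}_0\mathbb W$ and $\|U-U^*\|_{\mathbb W}\le\delta$. On this set, (7.1), (7.2) and the affine dependence of $\mathcal A_b$ on $b$ give
$$\|\mathcal H(U)\|_{L^p(X_0)}\le C(\delta+\epsilon(\tau))^2,$$
$$\|\mathcal H(U)-\mathcal H(\tilde U)\|_{L^p(X_0)}\le C(\delta+\epsilon(\tau))\|U-\tilde U\|_{\mathbb W}.$$
The constant does not depend on small $\tau$. Choose $\delta$ small, and then $\tau$ with $\epsilon(\tau)<\delta$. The contraction principle gives a solution. For small $\delta$, this solution stays in $\mathcal O$.

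For nearby data, keep the same operator $\mathcal A_{\varphi_0}$. The inequality $\epsilon(\tau)<\delta$ persists, and $U^*$ depends boundedly and linearly on the data. The uniform contraction principle gives Lipschitz dependence.

Finally, suppose another solution agrees with ours up to a time $t_1<\tau$. Restart the argument at $t_1$, where the common value lies in $\mathcal O$. On a short enough interval both solutions lie in the contraction set, so they agree beyond $t_1$. This proves uniqueness. ∎

**Proof of Theorem 3(b) and (c).** On a (T) component, $\varphi_0\cdot\nu=0$. So the inequality defining $\mathcal O$ can fail only on an (F) component. If there is none, then $\mathcal O=\mathbb T$ and we are done.

Otherwise, let $\mathcal O_-$ be the open set of data for which $\alpha\varphi_0\cdot\nu<-\theta\mu$ somewhere. At any point of an (F) component there is a smooth section of $E$ with zero flux and negative normal component at that point. Adding multiples of such sections shows that $\mathcal O_-$ is nonempty and dense in $\mathbb T\setminus\mathcal O$.

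For $j\in\mathbb N$, let $\mathcal S_j$ be the set of $U_0\in X_\gamma$ for which (7.3) has a solution on $J=[0,T/j]$ with $\|U\|_{\mathbb W(J)}\le j$. Every locally solvable datum lies in some $\mathcal S_j$. By (7.1) and (7.2), weak limits in $\mathbb W(J)$ of solutions are solutions. Hence $\mathcal S_j$ is closed.

Suppose the closed set $\mathcal S_j\setminus\mathcal O$ has an interior point. Then $\mathcal S_j$ contains a ball centred at some $U_0=(v_0,\varphi_0)\in\mathcal O_-$. Take $\Xi_k$ from Lemma 7 with $b_0=\varphi_0$. For a small fixed $\varepsilon>0$, all the data $U_0+\varepsilon\Xi_k$ belong to $\mathcal S_j$.

Let $U_k$ be corresponding solutions with norm at most $j$. Along a subsequence, $U_k\rightharpoonup U$, where $U$ is a solution with $U(0)=U_0$. The differences $W_k=U_k-U$ converge weakly to zero and satisfy $W_k(0)=\varepsilon\Xi_k$. They solve
$$W_k'+\mathcal A_{\varphi(t)}W_k=(\mathcal A_\varphi-\mathcal A_{\varphi_k})U_k+\mathcal J\big((u\cdot\nabla)u-(u_k\cdot\nabla)u_k,\,0\big).$$
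By (7.1) and (7.2), the right side tends to zero in $L^p(J;X_0)$. This contradicts Lemma 7 with $b=\varphi$.

Each $\mathcal S_j\setminus\mathcal O$ is therefore nowhere dense, which proves (b). By Baire's theorem, the data without any local solution are dense in $\mathcal O_-$, and hence in $\mathbb T\setminus\mathcal O$. Together with (a), this proves (c). ∎
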